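\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newcommand{\w}{\omega}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\LCN}{\textbf{\textup{LCN}}}
\newcommand{\NM}{\textbf{\textup{NM}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{defn}{Definition}

\begin{document}
\title{Locally compact normal spaces after forcing with a Souslin tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Dow and Tall that locally compact normal spaces are $\aleph_1$-collectionwise Hausdorff after forcing with a Souslin tree over a suitable model. Their proof uses saturation of the non-stationary ideal, a strong Chang's Conjecture, and $2^{\aleph_1}=\aleph_2$. Ours uses the Tietze extension theorem and one density argument, and works over every ground model. The same topological argument also yields their consistency result for closed discrete sets of all sizes.
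\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Math.\ Subj.\ Class.\ Primary 54A35, 54D15, 54D45; Secondary 03E35, 03E57.}
\footnotetext{Key words and phrases: normal, locally compact, collectionwise Hausdorff, Souslin tree, PFA$(S)[S]$, MM$(S)[S]$.}}

\section{Introduction}

All spaces here are Hausdorff. A closed discrete set is \emph{separated} if its points have pairwise disjoint open neighbourhoods. A space is \emph{$\kappa$-collectionwise Hausdorff} if its closed discrete sets of size $\leq\kappa$ are separated, and \emph{collectionwise Hausdorff} if this holds for all $\kappa$. We are concerned with two assertions.

\begin{description}
\item[\LCN$(\aleph_1)$] Locally compact normal spaces are $\aleph_1$-collectionwise Hausdorff.
\item[\LCN] Locally compact normal spaces are collectionwise Hausdorff.
\end{description}

Both fail if there is a $Q$-set \cite{T1}, and hence under MA$_{\w_1}$. On the other hand, building on work of Fleissner \cite{F}, Watson proved:

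\begin{prop}[\cite{W}]
\LCN\ holds in $L$.
\end{prop}

For applications to paracompactness one wants such a conclusion together with consequences of forcing axioms. Larson and Todorcevic \cite{LTo} showed how to arrange combinations of this kind. One forces the axiom only for posets that preserve a coherent Souslin tree $S$, and then forces with $S$. The resulting models are called models of PFA$(S)[S]$, MM$(S)[S]$, and so on. For first countable spaces, the last forcing suffices by itself:

\begin{prop}[\cite{LT}]
After forcing with a Souslin tree, first countable normal spaces are $\aleph_1$-collectionwise Hausdorff.
\end{prop}

Tall \cite{T2} asserted that PFA$(S)[S]$ implies \LCN$(\aleph_1)$, but his argument had a gap. Dow and Tall recovered the conclusion from stronger hypotheses.

\begin{prop}[{\cite[Theorem 3.3]{DT}}]\label{DT}
Assume that the non-stationary ideal on $\w_1$ is $\aleph_2$-saturated, that the Strong Chang Conjecture holds, and that $2^{\aleph_1}=\aleph_2$. Then every Souslin tree forces \LCN$(\aleph_1)$.
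\end{prop}

They deduced that MM$(S)[S]$ implies \LCN$(\aleph_1)$, and that \LCN\ holds in some model of MM$(S)[S]$ \cite[4.5, 4.6]{DT}. We shall see that all three assumptions can be omitted.

\begin{thm}\label{main}
Every Souslin tree forces \LCN$(\aleph_1)$.
\end{thm}

The proof in \cite{DT} shrinks the neighbourhoods of the given points to compact $G_\delta$'s and asks where these accumulate. The answer depends on the shrinking, so there are $\aleph_2$ stationary sets to handle. Saturation and Chang's Conjecture serve to find an ordinal in uncountably many of them. We do not shrink. We write the space as an increasing union of open sets $X_\delta$ and ask whether the boundary of $X_\delta$ meets the discrete set. This gives one stationary set, fixed before normality is applied to any colouring. A continuous function is bounded on a compact neighbourhood of a boundary point, and a bound for its value at that point can be computed from information inside $X_\delta$. The generic branch then chooses a larger value.

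The closest earlier argument is Lemma 4.3 of \cite{DT}. It plays a generic $\w$-colouring against a compact neighbourhood, for points in the closure of one fixed Lindel\"of set. Our observation is that this set may be allowed to grow with $\delta$. Lemma \ref{weight} below is a form of Watson's character reduction \cite{W} and of \cite[Lemma 4.2]{DT}. Lemma \ref{souslin} is the usual way of reading a colouring off the generic branch, as in \cite{LTo,LT} and in the derivation of weak diamond principles from Souslin forcing in \cite{MHD}. We prove both lemmas in full.

Sections 2 and 3 contain the whole proof of Theorem \ref{main}. Section 4 treats larger discrete sets.

\section{Unseparated sets and the role of compactness}

In this section $\kappa$ is a regular uncountable cardinal. Only $\kappa=\w_1$ is needed for Theorem \ref{main}.

\begin{lem}\label{weight}
Let $D$ be a closed discrete set of size $\kappa$ in a locally compact normal space $X$. There are a closed neighbourhood $Z$ of $D$ and a continuous map $u$ from $Z$ onto a locally compact normal space $Y$ of weight $\leq\kappa$, such that $u$ is one-to-one on $D$ and $u[D]$ is closed discrete.
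\end{lem}

\begin{proof}
For $d\in D$ choose a continuous $u_d:X\to[0,1]$ with compact support which is $1$ at $d$ and $0$ on $D\setminus\{d\}$. By normality, $D$ has a closed neighbourhood $Z$ inside the open set $\bigcup_{d\in D}\{x:u_d(x)>0\}$. Then $u=\langle u_d:d\in D\rangle$ maps $Z$ into $[0,1]^D\setminus\{\mathbf 0\}$ and is one-to-one on $D$. Put $Y=u[Z]$, a space of weight $\leq\kappa$.

Since the supports are compact, setting $u(\infty)=\mathbf 0$ extends $u$ continuously to the one-point compactification of $Z$. So $Y\cup\{\mathbf 0\}$ is compact, and $Y$ is locally compact. If $F$ is closed in $Z$, then $u[F]\cup\{\mathbf 0\}$ is compact, so $u[F]$ is closed in $Y$. Thus $u:Z\to Y$ is a closed map. Therefore $Y$ is normal and every subset of $u[D]$ is closed.
\end{proof}

The obstruction to separation will be the following weak form of uniformization.

\begin{defn}
Let $E\subseteq\kappa$ be stationary, and let $a_\delta\subseteq\delta$ for $\delta\in E$. The system $\langle a_\delta:\delta\in E\rangle$ is \textbf{majorizing} if for each $f:E\to\w$ there are $k:\kappa\to\w$ and a cub $C\subseteq\kappa$ such that
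\begin{equation}\label{maj}
f(\delta)\leq\sup k[a_\delta]<\w\qquad\text{for all }\delta\in E\cap C.
\end{equation}
\end{defn}

\begin{description}
\item[\NM$(\kappa)$] No system on a stationary subset of $\kappa$ is majorizing.
\end{description}

\begin{thm}\label{top}
Assume \NM$(\kappa)$. Let $D$ be a closed discrete set of size $\kappa$ in a locally compact normal space $X$. Then $D$ is covered by pairwise disjoint open sets, each containing fewer than $\kappa$ points of $D$.
\end{thm}

\begin{proof}
In the notation of Lemma \ref{weight}, such a cover of $u[D]$ pulls back to such a cover of $D$ by $W\mapsto u^{-1}[W]\cap\operatorname{int}Z$. So we may assume that $X$ has a base $\{B_\xi:\xi<\kappa\}$ of non-empty open sets with compact closures. Put
\[
X_\delta=\bigcup_{\xi<\delta}B_\xi,\qquad
E=\{\delta<\kappa: D\cap(\overline{X_\delta}\setminus X_\delta)\neq\emptyset\}.
\]
Each $B_\xi$ meets $D$ in a finite set, so $|D\cap X_\delta|<\kappa$.

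\medskip
\noindent\textbf{Claim.} $E$ is not stationary.
\medskip

Suppose it is. For $\delta\in E$ pick $d_\delta\in D\cap(\overline{X_\delta}\setminus X_\delta)$. Intersecting $E$ with a cub, we may assume that $d_\gamma\in X_\delta$ whenever $\gamma<\delta$ are in $E$, so that the $d_\delta$ are distinct. Let $U_\delta$ be an open neighbourhood of $d_\delta$ with compact closure, and put
\[
a_\delta=\{\xi<\delta:B_\xi\cap U_\delta\neq\emptyset\}.
\]
We show that this system is majorizing, contrary to \NM$(\kappa)$.

Let $f:E\to\w$. By Tietze's theorem there is a continuous $\varphi:X\to[0,\infty)$ with $\varphi(d_\delta)=f(\delta)+2$ for all $\delta\in E$. Define
\[
k(\xi)=\lfloor\inf\varphi[B_\xi]\rfloor .
\]
If $\xi\in a_\delta$, then $k(\xi)$ is at most the maximum of $\varphi$ on the compact set $\overline{U_\delta}$. Hence $\sup k[a_\delta]<\w$.

Call $B_\eta$ \emph{small} if any two values of $\varphi$ on it differ by less than $1$. Each compact set $\overline{B_\xi}$ is covered by finitely many small sets. So there is a cub $C$ such that, for $\delta\in C$, the small $B_\eta$ with $\eta<\delta$ cover $X_\delta$. Let $\delta\in E\cap C$. Since $d_\delta\in\overline{X_\delta}$, there is an $x\in U_\delta\cap X_\delta$ with $\varphi(x)>f(\delta)+1$. Take a small $B_\eta$ containing $x$, with $\eta<\delta$. Then $\eta\in a_\delta$, and $\varphi>f(\delta)$ throughout $B_\eta$, so $k(\eta)\geq f(\delta)$. This gives \eqref{maj} and proves the Claim.

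Now take a cub $C$ disjoint from $E$ with $0\in C$, and write $\delta'$ for the successor of $\delta$ in $C$. The open sets
\[
X_{\delta'}\setminus\overline{X_\delta}\qquad(\delta\in C)
\]
are pairwise disjoint, and each contains fewer than $\kappa$ points of $D$. Every $d\in D$ lies in $X_{\delta'}\setminus X_\delta$ for some $\delta\in C$, and then $d\notin\overline{X_\delta}$ because $\delta\notin E$. So these sets cover $D$.
\end{proof}

\section{Forcing with a Souslin tree}

As usual, each node of a Souslin tree $S$ is assumed to have extensions on all higher levels. We use only the basic facts about this forcing. Each dense open subset of $S$ includes all sufficiently high levels. No new countable sequences of ordinals are added. Each cub of $\w_1$ in the extension includes a ground model cub. Above each node there is a countably infinite maximal antichain.

\begin{lem}\label{souslin}
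Every Souslin tree $S$ forces \NM$(\w_1)$.
\end{lem}

\begin{proof}
Let $g$ be a generic branch. In $V[g]$, let $E\subseteq\w_1$ be stationary and let $a_\delta\subseteq\delta$ for $\delta\in E$. Put $a_\delta=\emptyset$ for the other $\delta$. Fix names $\dot E$ and $\langle\dot a_\delta:\delta<\w_1\rangle$, with $\dot a_\delta$ forced to be a subset of $\delta$.

In $V$, choose for each $\delta$ a level $\ell(\delta)\geq\delta$ whose nodes decide both the statement $\delta\in\dot E$ and the value of $\dot a_\delta$. For each node $t$, list without repetition a maximal antichain $\{t^n:n\in\w\}$ above $t$. Define a name $\dot f$ for a function from $\w_1$ to $\w$ by
\[
t^n\Vdash\dot f(\delta)=n\qquad\text{for $t$ on level $\ell(\delta)$ and $n\in\w$.}
\]

Suppose that in $V[g]$ some $k$ and $C$ satisfy \eqref{maj} for this function. We may take $C\in V$. Fix a name $\dot k$ for $k$, forced to map $\w_1$ to $\w$, and an $s\in g$ forcing \eqref{maj}. Each $\dot k(\xi)$ is decided at some level. So for cub many $\delta$, every node on level $\delta$ decides $\dot k{\restriction}\delta$. Choose such a $\delta$ in $E\cap C$, greater than the height of $s$, and let $t$ be the node of $g$ on level $\ell(\delta)$.

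Then $t$ extends $s$, forces $\delta\in\dot E$, and decides both $\dot a_\delta$ and $\dot k{\restriction}\delta$. Hence there is an $m<\w$ such that $t$ forces $\dot f(\delta)\leq\sup\dot k[\dot a_\delta]=m$. But $t^{m+1}$ extends $t$ and forces $\dot f(\delta)=m+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the extension, let $D$ be a closed discrete set of size $\aleph_1$ in a locally compact normal space. By Lemma \ref{souslin} and Theorem \ref{top}, $D$ is covered by disjoint open sets, each containing countably many of its points. Countable closed discrete sets in a regular space are separated, so we can separate $D$ inside each of these open sets.
\end{proof}

This proves Proposition \ref{DT}. It also restores the assertion of \cite{T2} under its original hypothesis:

\begin{cor}
Each of \textup{MA}$_{\w_1}(S)[S]$, \textup{PFA}$(S)[S]$ and \textup{MM}$(S)[S]$ implies \LCN$(\aleph_1)$.
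\end{cor}

Problem 1 of \cite{DT} asks whether \LCN$(\aleph_1)$ and Balogh's principle $\boldsymbol{\Sigma}$ can be obtained together without large cardinals. Section 5 of that paper describes a model of MA$_{\w_1}(S)[S]$ satisfying $\boldsymbol{\Sigma}$ which needs none. Granting that construction, the answer is yes.

\section{Getting full collectionwise Hausdorffness}

It remains to recover the model of MM$(S)[S]$ in which \LCN\ holds. For this, \cite{DT} refers to \cite{LT} and \cite{W}. Theorem \ref{top} allows a direct argument.

\begin{lem}\label{all}
If \NM$(\kappa)$ holds for every regular uncountable $\kappa$, then \LCN\ holds.
\end{lem}

\begin{proof}
Let $D$ be closed discrete in a locally compact normal space. We argue by induction on $\kappa=|D|$, the countable case being clear. For uncountable $\kappa$ it suffices to cover $D$ by disjoint open sets, each containing fewer than $\kappa$ of its points. Theorem \ref{top} does this if $\kappa$ is regular.

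If $\kappa$ is singular, let $\mu=\operatorname{cf}\kappa$ and partition $D$ into sets $D_i$, $i<\mu$, of size less than $\kappa$. Each $D_i$ is separated, so by normality it has a discrete open expansion $\{V_d:d\in D_i\}$. We may assume each $\overline{V_d}$ is compact. A compact set meets only finitely many members of a discrete family, so each $V_d$ meets at most $\mu$ of the sets $V_e$, $e\in D$. Join $d$ to $e$ when $V_d\cap V_e\neq\emptyset$. The components $K$ of this graph have size $\leq\mu$, and the sets $\bigcup_{d\in K}V_d$ form the required cover.
\end{proof}

Above $\w_1$ we obtain \NM\ by adding Cohen subsets beforehand. This is the method of \cite{T1} and \cite{LT}. Let $\Add(\lambda,\lambda^+)$ be the poset of partial functions from $\lambda^+\times\lambda$ to $\w$ of size less than $\lambda$.

\begin{lem}\label{cohen}
Let $\lambda$ be regular and uncountable, with $\lambda^{<\lambda}=\lambda$. Let $H$ be $\Add(\lambda,\lambda^+)$-generic over $V$. In $V[H]$, every $\lambda$-c.c.\ poset $P$ of size $\leq\lambda$ forces \NM$(\lambda)$.
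\end{lem}

\begin{proof}
Suppose $p_0\in P$ forces that $\langle\dot a_\delta:\delta\in\dot E\rangle$ is majorizing. Using nice names, we may code $P$ and these names by a subset of $\lambda$. By the $\lambda^+$-c.c., this subset lies in the extension by $\lambda$ many of the coordinates, over which $V[H]$ is again an $\Add(\lambda,\lambda^+)$-extension. So we may assume that $P$ and the names are in $V$. Put $f(\delta)=(\bigcup H)(0,\delta)$.

In $V[H]$ there are $p\leq p_0$, a $P$-name $\dot k$ for a function from $\lambda$ to $\w$, and (by the $\lambda$-c.c.) a cub $C\subseteq\lambda$, such that
\begin{equation}\label{star}
p\Vdash f(\delta)\leq\sup\dot k[\dot a_\delta]<\w\ \text{ for all }\delta\in\dot E\cap C.
\end{equation}
Each $\dot k(\xi)$ is given by a function $k_\xi$ from a maximal antichain of $P$ to $\w$. This function has size less than $\lambda$, so it belongs to $V$. The set
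\[
E_p=\{\delta<\lambda:\text{some }q\leq p\text{ forces }\delta\in\dot E\}
\]
belongs to $V$ and is stationary.

Let $r_0\in H$ force these statements about $C$ and $\dot k$, including \eqref{star}. In $V$, build a descending sequence $\langle r_i:i<\lambda\rangle$ in $\Add(\lambda,\lambda^+)$, taking unions at limits, so that $r_{i+1}$ decides $k_i$ and forces some particular ordinal $c_i>i$ into $C$. For cub many limit $\delta$, every $i<\delta$ satisfies $c_i<\delta$ and $\operatorname{dom}r_i\subseteq\lambda^+\times\delta$. Fix such a $\delta$ in $E_p$. Then $r_\delta$ forces $\delta\in C$, and forces $\dot k{\restriction}\delta$ to be given by a particular $P$-name $\tau\in V$. Also $(0,\delta)\notin\operatorname{dom}r_\delta$.

In $V$, choose $q\leq p$ and $m\leq\w$ such that $q$ forces $\delta\in\dot E$ and $\sup\tau[\dot a_\delta]=m$. By absoluteness, $q$ forces the same over any generic extension of $V$. So \eqref{star} shows that $m<\w$ and that $r_\delta$ forces $f(\delta)\leq m$. But $r_\delta$ has an extension forcing $f(\delta)=m+1$, a contradiction.
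\end{proof}

\begin{thm}[{\cite[Corollary 4.6]{DT}}]
If a supercompact cardinal is consistent, there is a model of \textup{MM}$(S)[S]$ in which \LCN\ holds.
\end{thm}

\begin{proof}
We use the standard preparation, as in \cite{LT}; see \cite{C} for the facts about iterations. Force GCH and then apply Laver's theorem \cite{L}. We obtain a supercompact $\kappa$ which remains supercompact after any ${<}\kappa$-directed closed set forcing, with GCH holding from $\kappa$ on. Let $V_1$ be the extension by the Easton support iteration which forces with $\Add(\lambda,\lambda^+)$ at each regular $\lambda\geq\kappa$. The initial segments of this iteration are ${<}\kappa$-directed closed, and they preserve cofinalities and GCH from $\kappa$ on. The part after stage $\lambda$ adds no subsets of $\lambda$. In particular, $\kappa$ is supercompact in $V_1$.

Over $V_1$, add a Cohen real, which gives a coherent Souslin tree $S$ \cite{To}. Next use Miyamoto's iteration \cite{M}, a $\kappa$-c.c.\ poset of size $\kappa$ which preserves $S$ and forces MM$(S)$ and $\kappa=\aleph_2$. Finally force with $S$. These three steps amount to a $\kappa$-c.c.\ poset $P$ of size $\kappa$. Let $G$ be $P$-generic over $V_1$.

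In $V_1[G]$, \NM$(\w_1)$ holds by Lemma \ref{souslin}. Let $\lambda\geq\kappa$ be regular, and let $V'$ be the model reached just after stage $\lambda$ of the Easton iteration. It has the same subsets of $\lambda$ as $V_1$. So we may regard $P$ as a member of $V'$, and $V'[G]$ has the same subsets of $\lambda$ as $V_1[G]$. By Lemma \ref{cohen}, \NM$(\lambda)$ holds in $V'[G]$, and hence in $V_1[G]$. Lemma \ref{all} now gives \LCN.
\end{proof}

\end{document}
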